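# Two crossing paths: a short proof of the universality of the geodesic tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busani and Ferrari proved that in exponential last passage percolation, the geodesics from a macroscopic box to a cylinder of width $\delta N^{2/3}$ agree in that cylinder with the stationary geodesics, outside an event of probability $C\delta^{1/2}\log(1/\delta)$. We give a short proof from first principles. It follows two stationary geodesics that cross. A single equality allows their tails to be exchanged, and this forces every geodesic between the two regions through the crossing point. The proof allows a longer cylinder, and a short addition shows that the bound is sharp, including the logarithm.

## 1. Results

### Setting

Let $(\omega_x)_{x\in\mathbb Z^2}$ be i.i.d. $\mathrm{Exp}(1)$, where $\mathrm{Exp}(\alpha)$ has rate $\alpha$. The weight of an up-right path is the sum of $\omega$ over its sites other than the first. Omitting the first site does not change the maximizers. Let $G(y,x)$ be the maximal weight from $y$ to $x$, and let $\pi_{y,x}$ be the almost surely unique maximizer, the *geodesic*. Constants $c,C>0$ are absolute and may change from line to line.

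Call $t(x)=x_1+x_2$ the *time* and $u(x)=x_1-x_2$ the *position* of $x$. "Left" and "right" compare positions at equal times. The regions of Busani and Ferrari [BF] are the sets of sites

$$
\mathcal C^{\delta,\tau}=\{2(1-\tau)N\le t\le 2N,\ |u|\le\delta N^{2/3}\},\qquad
\mathcal R^{\sigma,\tau}=\{|u|<t\le2\tau N,\ |u|\le\sigma N^{2/3}\}.
$$

The stationary geodesic $\pi^{1/2}_{o,x}$ is the geodesic from the origin $o$ to $x$ when the weights on the positive half-axes are replaced by independent $\mathrm{Exp}(1/2)$ variables. Two geodesics ending at $x$ *agree* if they have coalesced by time $2(1-\tau)N$. Put $\ell=\log(1/\delta)$ and

$$
P_{\rm fail}=\mathbb P\big(\pi_{y,x}\text{ and }\pi^{1/2}_{o,x}\text{ do not agree for some }x\in\mathcal C^{\delta,\tau},\ y\in\mathcal R^{\ell/8,\,1/4}\big).
$$

### Known results

Balázs, Busani and Seppäläinen [BBS] proved local agreement of the two trees for one source and a square of side $\delta N^{2/3}$, with error $C\delta^{3/8}$.

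The main theorem of [BF] (Theorem 2.2; I use the numbering of the August 2020 arXiv version) states that for small $\delta$, $\tau\le\delta^{3/2}\ell^{-3}$ and large $N$,

$$P_{\rm fail}\le C\delta^{1/2}\ell .$$

Their Theorem 2.5 treats general initial conditions, and their Theorem 2.6 gives the lower bound $c\delta^{1/2}$. I know of no other proof of the main theorem. A related disjointness bound in the directed landscape, with exponent $1/2$ up to a subpolynomial factor, is [GZ, Theorem 3.16].

### What is proved here

**Theorem 1 (bottleneck).** Let $N,n,w,W$ be positive integers with $w\le n\le N$ and $w\le W$. Put

$$R=\{0\le t\le N/2,\ |u|\le W\},\qquad B=\{2N-n\le t\le2N,\ |u|\le w\}.$$

Outside an event of probability at most

$$C\Big(\frac{W\sqrt w}{N}+e^{-cw^3/n^2}+e^{-cW^3/N^2}\Big),$$

there is a site $z$ with $N/2<t(z)<2N-n$ that lies on every geodesic from $R$ to $B$.

**Theorem 2.** There are $c_0,\delta_0>0$ such that for $0<\delta<\delta_0$, $0<\tau\le\tau_0:=c_0\delta^{3/2}\ell^{-1/2}$ and all large $N$,

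$$P_{\rm fail}\le C\delta^{1/2}\ell.$$

Theorem 2 contains the main theorem of [BF], since $\delta^{3/2}\ell^{-3}\le\tau_0$ for small $\delta$. Its complete proof occupies Sections 2–4. Section 5 treats general initial conditions and proves $P_{\rm fail}\ge c\delta^{1/2}\ell$, which closes the logarithmic gap in [BF].

### What is simpler, and what is borrowed

The proof in [BF] has three stages.

1. It localizes point-to-point geodesics by comparison with forward and backward stationary models, followed by chaining.
2. It sandwiches these geodesics between stationary ones, uniformly in both endpoints.
3. It matches increments along an L-shaped boundary below the cylinder.

It also imports the exit-point bounds of [EJS], the joint stationary law of [FS], and a queueing estimate from [BBS].

Here a switching argument for two paths (Lemma 3) replaces these three stages. No fluctuation estimate for point-to-point geodesics is needed, and point-to-point increments are never compared with stationary ones. The queueing estimate reduces to Doob's inequality, and the chaining to a one-line recursion. All the stationary inputs are proved below, so no result on last passage percolation is assumed.

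Those inputs are known in substance. Lemma 6(i) is Burke's property [Bu, BCS]. Lemma 6(ii) and the coupling built from it are the two-class case of [FS], and go back to the interchangeability of queues [W]. Step 1 of Section 4 is the argument of [EJS], based on an identity of Rains [R]. Dyadic control of geodesics comes from [BSS]. Path switching is classical, and its link with differences of passage times is used in [BGH, GZ, JRS]. What is new is the reduction of the whole theorem to two paths and one equality, together with the sharper statements.

## 2. The proof

### Exchanging tails

A *solution* is a function $H:\mathbb Z^2\to\mathbb R$ with

$$H(x)=\omega_x+\max\{H(x-e_1),H(x-e_2)\}.\tag{1}$$

Its *backward path* $\gamma_x=(\gamma_x(k))_{k\ge0}$ starts at $x$ and repeatedly steps to the neighbour attaining the maximum. Ties have probability zero for the solutions we use.

By (1), an up-right path from $y$ to $x$ has weight at most $H(x)-H(y)$. Call it *$H$-tight* if equality holds. Tight paths are geodesics, segments of backward paths are tight, and a concatenation of $H$-tight paths is $H$-tight.

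Two up-right paths cannot exchange order without meeting. This has two standard consequences.

* Backward paths of one solution stay ordered, because they merge when they meet.
* A geodesic that starts and ends weakly on one side of another geodesic stays weakly on that side. Otherwise two sites would be joined by two different geodesics.

**Lemma 3 (switching).** Let $H^\pm$ be solutions with backward paths $\gamma^\pm$, and let $D=H^+-H^-$. Suppose that $\gamma^+_a$ and $\gamma^-_b$ meet at $z$, and that $D(a)=D(b)$. Then the two paths obtained by exchanging their tails at $z$ are geodesics.

*Proof.* The segment of $\gamma_a^+$ between $z$ and $a$ has weight $H^+(a)-H^+(z)$, and this is at most $H^-(a)-H^-(z)$. So $D(a)\le D(z)$. In the same way, the segment of $\gamma_b^-$ between $z$ and $b$ gives $D(z)\le D(b)$. Both inequalities must be equalities. Hence the first segment is $H^-$-tight and can be joined to $\gamma_z^-$. The second is $H^+$-tight and can be joined to $\gamma_z^+$. ∎

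### Two facts about stationary solutions

A random solution is *stationary of rate $\alpha\in(0,1)$* if the following holds for every down-right lattice path. The increments of $H$ over its edges and the weights strictly northeast of it are all independent, with

$$H(x)-H(x-e_1)\sim\mathrm{Exp}(\alpha),\qquad H(x)-H(x-e_2)\sim\mathrm{Exp}(1-\alpha).$$

On any quadrant $y+\mathbb Z_{\ge0}^2$, the function $H-H(y)$ is then the passage time from $y$ in the usual stationary model, whose axis weights have these two laws. The path $\gamma_x$ retraces the geodesic of that model until it reaches the axes. In particular, the law of $\gamma_x-x$ does not depend on $x$.

The next two lemmas are proved in Sections 3 and 4.

**Lemma 4 (flatness).** Stationary solutions of every rate exist, on an enlarged probability space. For $0<\varepsilon\le1/6$ there are stationary solutions $H^\pm$ of rates $\frac12\mp\varepsilon$, for the same weights $\omega$, such that $D=H^+-H^-$ satisfies

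$$\mathbb P\big(D(x+me_1)\ne D(x)\big)\le C\varepsilon\sqrt m\qquad(x\in\mathbb Z^2,\ m\ge1).$$

**Lemma 5 (straightness).** For a stationary solution of rate $\alpha\in[\frac13,\frac23]$, put

$$v=\frac{1-2\alpha}{\alpha^2+(1-\alpha)^2},\qquad X_k=u(\gamma_x(k))-u(x)-kv.$$

Then $\mathbb P(\max_{k\le n}|X_k|>\lambda)\le Ce^{-c\lambda^3/n^2}$ for all $n\ge1$ and $\lambda>0$.

### Proof of Theorem 1

Put $\varepsilon=W/N$. We may assume $\varepsilon\sqrt w\le1/40$ and $n\le w^{3/2}$, since otherwise the bound is trivial for large $C$. Then $\varepsilon n\le w/40$ and $w\le N/40$.

Take $H^\pm$ from Lemma 4. Their backward paths have drifts $\pm v$, where $v=4\varepsilon/(1+4\varepsilon^2)\in[3\varepsilon,4\varepsilon]$. Let

$$a=(N-w,\,N+w),\qquad b=a+4we_1.$$

These sites have positions $-2w$ and $2w$, and times $2N$ and $2N+4w$. By Lemmas 4 and 5, the following hold outside an event of the stated probability:

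* $D(a)=D(b)$;
* both $\gamma_a^+$ and $\gamma_b^-$ satisfy $|X_k|\le w/4$ for $k\le5n$, and $|X_k|\le W$ for $k\le3N$.

At times in $[2N-n,2N]$, each path has made at most $5n$ steps. Its position has therefore changed by at most $20\varepsilon n+w/4<w$. So **$\gamma_a^+$ passes strictly left of $B$, and $\gamma_b^-$ strictly right of $B$.**

At times in $[0,N/2]$, each path has made between $3N/2$ and $3N$ steps. The position of $\gamma_a^+$ is then at least $-2w+\frac92W-W>W$, and likewise that of $\gamma_b^-$ is less than $-W$. So **$\gamma_a^+$ passes strictly right of $R$, and $\gamma_b^-$ strictly left of $R$.**

The two paths therefore meet at a site $z$ with $N/2<t(z)<2N-n$.

```
      a           b
       \  [ B ]  /
         \     /
            z            time runs upward
         /     \
       /  [ R ]  \
```

Exchange their tails at $z$. By Lemma 3 we obtain two geodesics through $z$. One passes left of both $R$ and $B$, and the other passes right of both. Every geodesic from $R$ to $B$ stays between them, so it contains $z$. ∎

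### Proof of Theorem 2

Apply Theorem 1 with

$$w=\lceil2\delta N^{2/3}\rceil,\qquad n=\lceil2\tau_0N\rceil,\qquad W=4\lceil\ell N^{2/3}\rceil.$$

For large $N$ its hypotheses hold, $\mathcal C^{\delta,\tau}\subset B$, and $\mathcal R^{\ell/8,1/4}\subset R$. Moreover,

$$W\sqrt w/N\le C\delta^{1/2}\ell,\qquad w^3/n^2\ge\ell/c_0^2,\qquad W^3/N^2\ge\ell^3.$$

So for small $c_0$ and $\delta_0$, the bottleneck $z$ exists outside an event of probability $C\delta^{1/2}\ell$.

It remains to check that the stationary geodesics leave the axes inside $R$. In a stationary solution of rate $1/2$, take the backward paths from the two sites with $t=2N$ and $u=\pm W/2$. By Lemma 5, outside an event of probability $Ce^{-c\ell^3}$, their positions change by at most $W/4$ down to time $0$. Then they enclose $B$, and by ordering,

$$\text{every }\gamma_x\text{ with }x\in B\text{ stays in }\{|u|\le W\}\text{ down to time }0.\tag{2}$$

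Let $y'$ be the first site of $\pi^{1/2}_{o,x}$ off the axes. It satisfies $t(y')=|u(y')|+2$. So (2) shows that, outside an event of probability $Ce^{-c\ell^3}$, we have $y'\in R$ for all $x\in B$. From $y'$ on, $\pi^{1/2}_{o,x}$ equals $\pi_{y',x}$.

On the intersection of the two good events, $\pi^{1/2}_{o,x}$ and $\pi_{y,x}$ both end with $\pi_{z,x}$, for all $x\in B$ and $y\in R$. Since $t(z)<2(1-\tau)N$, they agree. ∎

## 3. Proof of Lemma 4

### One row

For $f:\mathbb Z\to\mathbb R$ write $\nabla f(k)=f(k)-f(k-1)$. Call $f$ an *$\alpha$-walk* if these increments are i.i.d. $\mathrm{Exp}(\alpha)$. For a sequence $s$, define

$$T_sf(k)=\sup_{i\le k}\{f(i)+s_i+\dots+s_k\}.$$

Then $g=T_sf$ satisfies $g(k)=s_k+\max\{g(k-1),f(k)\}$. This is (1) for two consecutive rows $f$ and $g$, with weights $s$ in the upper row. Put

$$d_k=\nabla g(k),\qquad J_k=g(k)-f(k),\qquad r_k=\min\{\nabla f(k),J_{k-1}\}.$$

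**Lemma 6.** Let $f$ be an $\alpha$-walk, and let $s$ be an independent i.i.d. $\mathrm{Exp}(\sigma)$ sequence with $\sigma>\alpha$.

(i) For each $k$, the variables $d_j\sim\mathrm{Exp}(\alpha)$ and $r_j\sim\mathrm{Exp}(\sigma)$ for $j\le k$, together with $J_k\sim\mathrm{Exp}(\sigma-\alpha)$, are independent.

(ii) Almost surely, $T_sT_{\nabla f}=T_dT_r$ as operators.

*Proof.* By the law of large numbers, the terms in the supremum defining $g(k)$ tend to $-\infty$ as $i\to-\infty$. So $g$ is finite.

(i) With $I=\nabla f(k)$ and $J=J_{k-1}$, the recursion reads

$$(d_k,J_k,r_k)=\big(s_k+(I-J)^+,\ s_k+(J-I)^+,\ \min\{I,J\}\big).\tag{3}$$

Suppose $I,J,s_k$ are independent exponentials of rates $\alpha,\sigma-\alpha,\sigma$. By memorylessness, $\min\{I,J\}$ is $\mathrm{Exp}(\sigma)$ and independent of $I-J$. The map (3) keeps this difference and exchanges the minimum with $s_k$. So it preserves the law of the triple.

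By induction, (i) holds for the recursion started at index $-L$ from an independent $\mathrm{Exp}(\sigma-\alpha)$ variable. Starting there replaces the terms $i\le-L$ in the supremum by one term, which tends to $-\infty$ as $L\to\infty$. Any given finite set of the variables is therefore unchanged for large $L$, and (i) follows.

(ii) Choose $S$ with $\nabla S=s$. Put $Y_j=f(j)-S(j-1)$ and $M_j=\sup_{i\le j}Y_i=g(j)-S(j)$. Then $d=s+\nabla M$, and (3) gives $r=\nabla f-\nabla M$. It suffices to show that for all $i\le k$,

$$\max_{i\le j\le k}\Big(\sum_{l=i}^j\nabla f(l)+\sum_{l=j}^ks_l\Big)=\max_{i\le j\le k}\Big(\sum_{l=i}^jr_l+\sum_{l=j}^kd_l\Big).$$

After subtracting $S(k)-f(i-1)$, this becomes

$$\max_{i\le j\le k}Y_j=\max_{i\le j\le k}\big\{M_k-(M_j-Y_j)-(M_{j-1}-M_{i-1})\big\}.$$

If $M_k=M_{i-1}$, the two sides agree term by term. Otherwise the left side equals $M_k$. So does the right side, because both brackets are nonnegative and both vanish at the first $j\ge i$ with $M_j>M_{j-1}$. ∎

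### Two solutions

Let $\alpha=\frac12+\varepsilon$ and $\beta=\frac12-\varepsilon$. Take an $\alpha$-walk $f$ and an independent $\beta$-walk $\phi$, with $f(0)=\phi(0)=0$. Let $\nu$ be the law of the increments of the pair $(f,\,T_{\nabla f}\phi)$. By (i), the second member is a $\beta$-walk.

Apply $T_s$ to both members, where $s$ is an independent row of $\mathrm{Exp}(1)$ weights. By (ii), the result is

$$(g,\ T_{\nabla g}\tilde\phi),\qquad\text{where } g=T_sf,\quad\tilde\phi=T_r\phi.\tag{4}$$

By (i), $g$ is an $\alpha$-walk, and $r$ is an i.i.d. $\mathrm{Exp}(1)$ sequence independent of $\nabla g$. By (i) again, $\tilde\phi$ is a $\beta$-walk, and it is independent of $\nabla g$. So $\nu$ is invariant.

Now start from $\nu$ on row $-L$, independently of $\omega$, and build the higher rows with the operators $T$. The joint laws of increments and weights are consistent in $L$. Kolmogorov's theorem gives solutions $(H^-,H^+)$ on $\mathbb Z^2$, normalized to vanish at the origin. On each row their increments have law $\nu$ and are independent of the weights above that row.

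Each of the two solutions is stationary. Indeed, the defining property holds along a row. If a down-right path begins with a half-row, (i) shows that the property persists when an initial half-row is raised by one unit. Any finite portion of a down-right path is reached from a row by finitely many such moves. The same construction with a single walk gives a stationary solution of any rate.

### The estimate

On a row, up to an additive constant, $D$ has the law of

$$D(k)=T_{\nabla f}\phi(k)-f(k)=\sup_{i\le k}\{\phi(i)-f(i-1)\}.$$

This is the running maximum of a random walk. By (i), $D(0)=T_{\nabla f}\phi(0)-\phi(0)$ is $\mathrm{Exp}(2\varepsilon)$. It depends only on increments with index at most $0$, so it is independent of

$$\Sigma=\max_{1\le i\le m}\{\phi(i)-f(i-1)\}\ge0.$$

Hence

$$\mathbb P\big(D(m)\ne D(0)\big)=\mathbb P\big(D(0)<\Sigma\big)=\mathbb E\big[1-e^{-2\varepsilon\Sigma}\big]\le2\varepsilon\,\mathbb E\Sigma.\tag{5}$$

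The steps of the walk have mean $1/\beta-1/\alpha\le9\varepsilon$ and bounded variance. Doob's inequality gives $\mathbb E\Sigma\le9\varepsilon m+C\sqrt m$. This proves the bound when $\varepsilon\sqrt m\le1$, and otherwise it is trivial. ∎

## 4. Proof of Lemma 5

Reflection in the diagonal exchanges $\alpha$ with $1-\alpha$, and $X$ with $-X$. So it suffices to bound deviations to the right.

**Step 1: one time.** Fix $k\ge1$. The possible values of $X_k$ are $\theta=j-i-kv$, where $i,j\ge0$ and $i+j=k$. Fix such a value $\theta>0$, and translate so that $x=(i,j)$. If $X_k>\theta$, then $\gamma_x$ passes strictly right of the origin. This implies the event $E$ that the stationary geodesic from the origin to $x$ starts with the step $e_1$.

For $p,q\in(0,1)$, rescale the axis weights to have rate $p$ on the horizontal axis and rate $1-q$ on the vertical axis. Let $L^{p,q}$ be the resulting passage time from the origin to $x$. Then

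$$\mathbb E\,e^{(p-q)L^{p,q}}=\Big(\frac pq\Big)^i\Big(\frac{1-q}{1-p}\Big)^j.\tag{6}$$

To see this, let $U$ be the sum of the first $j$ vertical axis weights. The factor $e^{(p-q)U}$ changes their rate from $1-q$ to $1-p$, and produces the second factor in (6). The model is now stationary of rate $p$. So $L^{p,q}-U$, the increment from $(0,j)$ to $(i,j)$, is a sum of $i$ independent $\mathrm{Exp}(p)$ variables. This gives the first factor.

Let $0<h\le1/10$ and $p=\alpha-h$. For both $q=p-h$ and $q=p+h$, the rescaling raises the horizontal weights and does not raise the vertical ones. On $E$, both maximizers therefore still start with $e_1$, and so $L^{p,p-h}=L^{p,p+h}$. By Cauchy–Schwarz and (6),

$$\mathbb P(E)^2\le\mathbb Ee^{hL^{p,p-h}}\;\mathbb Ee^{-hL^{p,p+h}}=\Big(1+\frac{h^2}{p^2-h^2}\Big)^i\Big(1-\frac{h^2}{(1-p)^2}\Big)^j.$$

The definition of $v$ gives

$$\frac j{(1-\alpha)^2}-\frac i{\alpha^2}=\frac\theta2\Big(\frac1{\alpha^2}+\frac1{(1-\alpha)^2}\Big)\ge4\theta.$$

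Therefore

$$2\log\mathbb P(E)\le h^2\Big(\frac i{\alpha(\alpha-2h)}-\frac j{(1-\alpha+h)^2}\Big)\le h^2(-4\theta+135hk).$$

Take $h=\theta/(50k)$, which is allowed because $\theta\le2k$. This gives $\mathbb P(X_k>\theta)\le e^{-c\theta^3/k^2}$. The possible values of $X_k$ are spaced by $2$, so after adjusting constants,

$$\mathbb P(X_k>\lambda)\le Ce^{-c\lambda^3/k^2}\qquad\text{for all }\lambda>0.\tag{7}$$

**Step 2: all times.** Let $F_j(\lambda)=\mathbb P(\max_{k<2^j}X_k>\lambda)$, so that $F_0=0$. Let $y$ be the rightmost site at time $t(x)-2^j$ with $u(y)-u(x)-2^jv\le\lambda/4$. If $X_{2^j}\le\lambda/4$, the rest of $\gamma_x$ stays weakly left of $\gamma_y$. The site $y$ is deterministic, so

$$F_{j+1}(\lambda)\le\mathbb P(X_{2^j}>\lambda/4)+2F_j(3\lambda/4).$$

Choose $j$ with $n<2^j\le2n$. Iterating and using (7),

$$F_j(\lambda)\le C\sum_{i\ge0}2^i\exp\Big(-c\Big(\frac{27}{16}\Big)^i\frac{\lambda^3}{n^2}\Big).$$

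This is at most $Ce^{-c\lambda^3/n^2}$ when $\lambda^3\ge n^2$. For smaller $\lambda$ the lemma is trivial. ∎

The proof of Theorems 1 and 2 is now complete.

## 5. Two complements

In this section $\delta$, $\tau$ and $N$ are as in Theorem 2, with $c_0$ and $\delta_0$ decreased if necessary.

### General initial conditions

Let $h_0$ be a function on the line $\{t=0\}$, independent of $\omega$. Let $\pi_x^{h_0}$ be the geodesic to $x$ from the leftmost maximizer $(Z_x,-Z_x)$ of $h_0(y)+G(y,x)$. These paths coincide before any common site, so they are ordered.

In the stationary case, the steps of $h_0$ are differences of independent $\mathrm{Exp}(1/2)$ variables. The geodesics are then distributed as the backward paths of a stationary solution of rate $1/2$, stopped at time $0$.

Let $x^\pm$ be the sites with $t=2N$ and $u=\pm\frac32\delta N^{2/3}$, up to rounding, and put

$$Q_*=\mathbb P\big(Z_{x^+}>\ell N^{2/3}\ \text{ or }\ Z_{x^-}<-\ell N^{2/3}\big).$$

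**Theorem 7.** With probability at least $1-C\delta^{1/2}\ell-Q_*$, the path $\pi_x^{h_0}$ agrees with the stationary line-to-point geodesic for every $x\in\mathcal C^{\delta,\tau}$.

This corresponds to [BF, Theorem 2.5]. There each of the two events is assumed to have probability at most $Q(\delta)$, and the error term is written as $Q(\delta)$. The two assumptions give $Q_*\le2Q(\delta)$.

*Proof.* Use $R$, $B$ and $z$ from the proof of Theorem 2. Outside an event of probability $C\delta^{1/2}\ell+Q_*$, the bottleneck $z$ exists and the following hold.

* All stationary geodesics to $B$ start in $R$, by (2).
* The stationary geodesics to $x^-$ and $x^+$ enclose $\mathcal C^{\delta,\tau}$, by Lemma 5 with $\lambda=\delta N^{2/3}/4$.
* The paths $\pi^{h_0}_{x^\pm}$ start in $R$, because $-\ell N^{2/3}\le Z_{x^-}\le Z_{x^+}\le\ell N^{2/3}$.

Since $x^\pm\in B$, the paths $\pi^{h_0}_{x^\pm}$ pass through $z$ and then coincide with the stationary ones. So they also enclose $\mathcal C^{\delta,\tau}$. By ordering, every $\pi_x^{h_0}$ with $x\in\mathcal C^{\delta,\tau}$ passes through $z$, as does the stationary geodesic to $x$. ∎

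### The logarithm is necessary

Let $V=\lfloor\ell N^{2/3}/8\rfloor$, $y^+=(V+1,1)$ and $y^-=(1,V+1)$. For large $N$, both sites lie in $\mathcal R^{\ell/8,\tau}\subset\mathcal R^{\ell/8,1/4}$.

**Theorem 8.** With probability at least $c\delta^{1/2}\ell$, there is $x\in\mathcal C^{\delta,\tau/2}$ such that $\pi_{y^+,x}$ and $\pi_{y^-,x}$ have different last steps. Consequently,

$$c\,\delta^{1/2}\log(1/\delta)\le P_{\rm fail}\le C\,\delta^{1/2}\log(1/\delta).$$

*Proof.* Take the solutions $H^\pm$ of Section 3 with $\varepsilon=V/(32N)$. Let $m=\lfloor\delta N^{2/3}\rfloor$ and $a_k=(N-m+k,N)$ for $0\le k\le m$. For large $N$ these sites lie in $\mathcal C^{\delta,\tau/2}$. Say that $a_k$ *splits* if $\gamma^+_{a_k}$ first steps to $a_k-e_2$ and $\gamma^-_{a_k}$ first steps to $a_k-e_1$.

Represent the passage from row $N-1$ to row $N$ as in (4), with $a_k$ at index $k$. On row $N$ we have $D(k)=\sup_{i\le k}\{\tilde\phi(i)-g(i-1)\}$, up to a constant. So the event

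$$E_k=\{D(0)=\dots=D(k-1)<D(k)\}$$

is determined by $\phi$, $(r_j)_{j\le k}$ and $(d_j)_{j<k}$. By Lemma 6(i), it is independent of $\{d_k<J_k\}$. The latter event has probability $\frac12+\varepsilon$, and it says that $\gamma^-_{a_k}$ steps to $a_k-e_1$.

On $E_k$ we have $H^+(a_k)-H^+(a_k-e_1)>d_k\ge\omega_{a_k}$, so $\gamma^+_{a_k}$ steps to $a_k-e_2$. Summing over the disjoint events $E_1,\dots,E_m$ and using (5),

$$\mathbb P(\text{some }a_k\text{ splits})\ge\tfrac12\,\mathbb E\big[1-e^{-2\varepsilon\Sigma}\big].$$

Now $\Sigma\ge\phi(m)-f(m)$, which stochastically dominates a sum of $m$ independent differences of $\mathrm{Exp}(1/2)$ variables. By the central limit theorem, $\mathbb P(\Sigma\ge\sqrt m)\ge c$. Since $\varepsilon\sqrt m\le1$, some $a_k$ splits with probability at least $c\varepsilon\sqrt m\ge c\delta^{1/2}\ell$.

Over $2N$ steps, the drift of either family of backward paths is at most $8\varepsilon N=V/4$ in absolute value. Also $m\le V/4$. Apply Lemma 5 with $\lambda=V/4$. Outside an event of probability $Ce^{-c\ell^3}$, the path $\gamma^+_{a_m}$ passes left of $y^+$, and $\gamma^-_{a_0}$ passes right of $y^-$. By ordering, the same holds for all $\gamma^+_{a_k}$ and $\gamma^-_{a_k}$ respectively.

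Suppose in addition that $x=a_k$ splits. The geodesic $\pi_{y^+,x}$ stays weakly right of $\gamma_x^+$, so it enters $x$ from $x-e_2$. Likewise $\pi_{y^-,x}$ enters from $x-e_1$. Since $e^{-c\ell^3}=o(\delta^{1/2}\ell)$, this proves the first claim.

One of these two geodesics has a different last step from $\pi^{1/2}_{o,x}$. This gives the lower bound on $P_{\rm fail}$, and the upper bound is Theorem 2. ∎

Theorems 2 and 8 also give the exact order $\delta^{1/2}\log(1/\delta)$ for the failure of coalescence of two point-to-point geodesics in [BF, Theorem 2.7].

## References

* [BBS] M. Balázs, O. Busani, T. Seppäläinen, *Local stationarity in exponential last-passage percolation*, Probab. Theory Related Fields 180 (2021). arXiv:2001.03961.
* [BCS] M. Balázs, E. Cator, T. Seppäläinen, *Cube root fluctuations for the corner growth model associated to the exclusion process*, Electron. J. Probab. 11 (2006).
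* [BF] O. Busani, P. L. Ferrari, *Universality of the geodesic tree in last passage percolation*, Ann. Probab. 50 (2022), 90–130. arXiv:2008.07844.
* [BGH] E. Bates, S. Ganguly, A. Hammond, *Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape*, Electron. J. Probab. 27 (2022). arXiv:1912.04164.
* [BSS] R. Basu, V. Sidoravicius, A. Sly, *Last passage percolation with a defect line and the solution of the slow bond problem*. arXiv:1408.3464.
* [Bu] P. J. Burke, *The output of a queuing system*, Oper. Res. 4 (1956).
* [EJS] E. Emrah, C. Janjigian, T. Seppäläinen, *Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique*, Probab. Math. Phys. 4 (2023). arXiv:2105.09402. ([BF] cites its 2020 precursor.)
* [FS] W.-T. L. Fan, T. Seppäläinen, *Joint distribution of Busemann functions in the exactly solvable corner growth model*, Probab. Math. Phys. 1 (2020). arXiv:1808.09069.
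* [GZ] S. Ganguly, L. Zhang, *Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times*. arXiv:2204.01674.
* [JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *Geometry of geodesics through Busemann measures in directed last-passage percolation*. arXiv:1908.09040.
* [R] E. M. Rains, *A mean identity for longest increasing subsequence problems*. arXiv:math/0004082.
* [W] R. R. Weber, *The interchangeability of ·/M/1 queues in series*, J. Appl. Probab. 16 (1979).
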